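# Omega-limit sets of exponentially ordered neutral equations without the separation hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obaya and Villarragut proved that omega-limit sets of monotone, uniformly stable neutral equations with a non-autonomous $D$-operator are copies of the base. Their theorem and its later extensions assume a strict separation condition. We determine what happens without it. With finite delay, or exponentially fading memory, the omega-limit sets are finite coverings of the base. With arbitrary infinite delay they are copies of the base if the equation is autonomous, if it has period less than an explicit number $\ell_0$, or if separation holds at one instant in every time interval of length $\ell_0$. Examples show that every covering degree occurs, that the constant in $\ell_0$ is optimal, and that the memory assumption cannot be omitted.

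## 1. Setting and results

### 1.1 Hypotheses

Let $(t,\omega)\mapsto\omega\cdot t$ be a minimal flow on a compact metric space $\Omega$. Give $\mathbb R^m$ the maximum norm and the componentwise order, and put $\mathbf 1=(1,\dots,1)$. Let $BU$ be the space of bounded uniformly continuous maps $(-\infty,0]\to\mathbb R^m$, and let $B_r=\{x\in BU:\|x\|_\infty\le r\}$. Unless stated otherwise, $B_r$ carries the compact-open topology, with metric
$$\mathsf d(x,y)=\sum_{n\ge1}2^{-n}\frac{\|x-y\|_{[-n,0]}}{1+\|x-y\|_{[-n,0]}}.$$

Fix a matrix $A$ with nonnegative off-diagonal entries, and $\rho\in(0,\infty]$. The *exponential order* $x\le_A y$ means that $w=y-x$ satisfies $w\ge0$ and $w(t)\ge e^{A(t-s)}w(s)$ for all real $s,t$ with $-\rho\le s\le t\le0$. If $\rho=\infty$, the matrix $A$ is assumed Hurwitz.

The paper [OV] studies the equations
$$\frac{d}{dt}D(\omega\cdot t,z_t)=F(\omega\cdot t,z_t),\tag{1}$$
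where $D$ is a stable linear operator, atomic at zero, satisfying the hypotheses (D1)–(D3) of that paper. Put $\widehat D(\omega,x)=(\omega,\widehat D_2(\omega,x))$, where $\widehat D_2(\omega,x)(s)=D(\omega\cdot s,x_s)$.

By [OV, Theorems 3.6 and 3.9], $\widehat D$ is a bijection of $\Omega\times BU$. It and its inverse are bounded and uniformly continuous on each $\Omega\times B_r$, and for some $k$,
$$\|x\|_\infty\le k\|\widehat D_2(\omega,x)\|_\infty .\tag{2}$$
The map $\widehat D$ conjugates (1) to
$$z'(t)=Az(t)+H(\omega\cdot t,z_t),\qquad H(\omega,x)=F(\widehat D^{-1}(\omega,x))-Ax(0).\tag{3}$$
We work with (3). All conclusions transfer to (1) through $\widehat D^{-1}$.

Write $z(t,\omega,x)$ for the solution of (3), $u(t,\omega,x)=z_t$, and $\tau_t(\omega,x)=(\omega\cdot t,u(t,\omega,x))$. By [OV, Section 4], the hypotheses (F1)–(F5) of that paper give the following.

**(H1)** On each $\Omega\times B_r$, the map $H$ is bounded and continuous, and it is Lipschitz in $x$ for $\|\cdot\|_\infty$, uniformly in $\omega$.

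**(H2)** If $x\le_Ay$, then $H(\omega,x)\le H(\omega,y)$.

**(H3)** $A$ is invertible, and there is $r_0>0$ with the following property. Put
$$M=\sup_{\Omega\times B_{r_0}}|Ax(0)+H(\omega,x)|+\|A\|r_0.$$
Every solution with Lipschitz initial datum in $B_{\|A^{-1}\|M}$ is bounded and uniformly stable for the order in bounded sets.

For the solution through $(\omega,x)$, this stability means the following. Given $r,\varepsilon>0$ there is $\delta>0$ such that, if $s\ge0$ and $y\in B_r$ is $\le_A$-comparable with $u(s,\omega,x)$ and within $\mathsf d$-distance $\delta$ of it, then $\mathsf d(u(t,\omega\cdot s,y),u(t+s,\omega,x))\le\varepsilon$ for all $t\ge0$.

These hypotheses force $A$ to be Hurwitz also when $\rho<\infty$. Otherwise Perron–Frobenius gives $A\zeta=\lambda\zeta$ with $\lambda>0$ and $0\ne\zeta\ge0$. By monotonicity, the solutions with data $0$ and $\varepsilon e^{\lambda s}\zeta$ then differ by at least $\varepsilon e^{\lambda t}\zeta$, contradicting boundedness.

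The remaining hypothesis of [OV] is the separation condition (F6). Let $x,y$ be bounded entire solutions of the same equation, with $x_t\le_Ay_t$ for all $t$, such that each component of $y-x$ is identically zero or everywhere positive. Condition (F6) implies, for each positive component $i$,
$$H_i(\omega\cdot t,y_t)>H_i(\omega\cdot t,x_t)\tag{4}$$
for **every** $t$. We introduce a weaker condition.

**(S$_\ell$)** For all such $x,y,i$, inequality (4) holds for **some** $t$ in each closed interval of length $\ell$.

### 1.2 Known results

A compact invariant set is a *copy of the base* if it is the graph of a continuous map on $\Omega$. Jiang and Zhao [JZ] obtained this property for monotone uniformly stable skew-product semiflows under a componentwise separation hypothesis. Novo, Obaya and Villarragut [NOV1] treated the exponential order.

The main theorem of [OV], Theorem 4.4, assumes (F1)–(F6). It says that if a relatively compact orbit of (3) is uniformly stable for the order in bounded sets, and its omega-limit set lies in $\Omega\times B_{r_0}$, then that set is a copy of the base. When $\rho=\infty$, the initial datum must be Lipschitz.

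The strongest extension I know is [NOV2], with applications in [NV]. For diagonal $A$, and assuming order stability of all balls, it admits data of uniformly bounded variation on unit intervals. It retains the separation condition.

Finite coverings are known to arise under other assumptions: uniform asymptotic stability [SS], or smoothness and strong monotonicity [SY, WY]. None of these is assumed here.

### 1.3 New results

If $\rho<\infty$, put $\mathcal A_C=B_C$. If $\rho=\infty$, let $\mathcal A_C$ consist of those $x\in B_C$ whose components have variation at most $C$ on each $[-n-1,-n]$, $n=0,1,\dots$. Call $x$ *admissible* if it lies in some $\mathcal A_C$.

Fix any $\omega_0\in\Omega$, and let $\bar x$ be the constant function $-MA^{-1}\mathbf 1$. By (H3), the solutions through $(\omega_0,\pm\bar x)$ are bounded by some $r_1$. Let $L>0$ be a Lipschitz constant of $H$ on $\Omega\times B_{3r_1}$, and let $A_d=-\operatorname{diag}(a_1,\dots,a_m)$ be the diagonal part of $A$, so that $a_i>0$. Define
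$$\ell_0=\frac{2}{L\,\|A^{-1}A_d\|}.$$
For diagonal $A$ this is $2/L$.

Finally, put $\|x\|_\beta=\sup_{s\le0}e^{\beta s}|x(s)|$. *Exponentially fading memory* means:

**(E)** For some $\beta>0$, on each $\Omega\times B_r$ the map $H$ is Lipschitz in $x$ for $\|\cdot\|_\beta$, uniformly in $\omega$.

Section 8 shows that (E) holds whenever $D$ and $F$ have finite delay.

**Theorem 1.** *Assume (H1)–(H3). Let $x_*$ be admissible. Suppose that the solution through $(\omega_*,x_*)$ is bounded and that its omega-limit set $K$ lies in $\Omega\times B_{r_0}$. Then $K$ is minimal, and there is $(\omega_*,p)\in K$ with $z(t,\omega_*,x_*)-z(t,\omega_*,p)\to0$ as $t\to\infty$. Moreover:*

**(a)** *If (E) holds, then $K\to\Omega$ is a covering with finitely many sheets.*

**(b)** *If the base flow has a period $T\in(0,\ell_0)$, then $K$ is a copy of the base. In particular, for an autonomous equation the solution converges to an equilibrium.*

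**(c)** *If (S$_{\ell_0}$) holds, then $K$ is a copy of the base.*

Parts (a) and (b) use no separation condition. Part (c) contains [OV, Theorem 4.4], and does not assume stability of the given orbit. If $H$ is defined on all bounded continuous histories, as in [NOV2], the proof applies unchanged to the data considered there.

For example, by (a), if (1) is $T$-periodic with finite delay, then the solution converges to an $NT$-periodic solution for some integer $N$. The theorem applies to the neutral compartmental systems of [OV, Proposition 5.6], for which (H3) is proved there without (F6).

**Theorem 2 (sharpness).** *There are scalar $1$-periodic equations satisfying (H1)–(H3) for every $r_0$, with the following properties.*

1. *For any given $N$, the equation is linear with finite delay and has a minimal set that is an $N$-sheeted covering.*
2. *For any given $c>1$, we have $1<c\ell_0$, condition (S$_{c\ell_0}$) holds, and some minimal set is not a copy of the base.*
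3. *The equation has infinite delay and a minimal set whose fibres are circles.*

Thus the constant $2$ in $\ell_0$ is optimal in both (b) and (c).

Sections 2 and 3 adapt standard tools: uniformly stable extensions [SS, NOS], the enveloping semigroup [E], and order bounds of fibres [JZ]. The main new ingredients are Lemmas 5 and 7. They show that two recurrent solutions cannot violate the order on only a small set of times.

## 2. Stability

We use two standard facts. The semiflow is monotone under (H1)–(H2) [OV, Theorem 4.2]. Also, if $(\omega_n,x_n)\to(\omega,x)$ in $\Omega\times B_r$, then the solutions converge uniformly on compact intervals on which the limit solution exists. The latter follows from Arzelà–Ascoli and uniqueness; see [NOV2, Proposition 3.2].

Write $\preceq$ for the exponential order with $\rho=\infty$. Since $x\preceq y$ implies $x\le_Ay$, both (H2) and monotonicity hold for $\preceq$.

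For bounded Lipschitz $x$ on $(-\infty,0]$ or $\mathbb R$, put $Vx=x'-Ax$. This is a bijection onto $L^\infty$, with
$$V^{-1}f(t)=\int_{-\infty}^te^{A(t-r)}f(r)\,dr.$$
For Lipschitz histories, $x\preceq y$ if and only if $Vx\le Vy$ almost everywhere. Maxima, minima, positive parts and the absolute value $\operatorname{abs}$ of vectors are taken componentwise.

Put
$$Z=\{V^{-1}f:\|f\|_\infty\le M\}\subset BU,\qquad \mathcal W=\overline{\{\tau_t(\omega_0,x):t\ge0,\ x\in Z\}}.$$
The set $Z$ is compact and convex. Its elements lie between $-\bar x$ and $\bar x$, so (H3) applies to them. By monotonicity, $\mathcal W\subset\Omega\times B_{r_1}$. The histories in $\mathcal W$ are uniformly Lipschitz, and $\mathcal W$ is compact and forward invariant.

**Lemma 3.** *Given $C,\varepsilon>0$ there is $\delta>0$ such that, if $(\omega,x)\in\mathcal W$, $y\in\mathcal A_C$ and $\mathsf d(x,y)<\delta$, then*
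$$|z(t,\omega,y)-z(t,\omega,x)|\le\varepsilon\quad\text{for all }t\ge0.$$
*In particular, the two orbits stay within $\mathsf d$-distance $\delta+\varepsilon$.*

*Proof.* Enlarge $C$ so that $\mathcal W\subset\Omega\times\mathcal A_C$. First let $(\omega,x)$ range over the forward orbit of a single point of $\{\omega_0\}\times Z$. If $\rho=\infty$, assume for now that $y$ is Lipschitz.

Let $w=z(\cdot,\omega,y)-z(\cdot,\omega,x)$. Given $T>0$ and $\eta\in(0,1)$, continuous dependence and compactness of $\mathcal W$ give $|w|\le\eta$ and $|w'-Aw|\le\eta$ on $[0,T]$ when $\delta$ is small. Define $\bar w\in BU$ as follows.

- If $\rho<\infty$, take $T>\rho$. Put $\bar w=\operatorname{abs}(w_T)$ on $(-\infty,-\rho]$, and continue it by $\bar w'=A\bar w+\eta\mathbf 1$ on $[-\rho,0]$.
- If $\rho=\infty$, put $\bar w=V^{-1}\operatorname{abs}(Vw_T)$. The integrals of $|Vw_T|$ over unit intervals are bounded in terms of $C$.

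In both cases $-\bar w\le_Aw_T\le_A\bar w$, and $\|\bar w\|_\infty$ is bounded in terms of $C$. Also $\mathsf d(\bar w,0)\to0$ uniformly as $T\to\infty$ and $\eta\to0$. Apply (H3) to the data $u(T,\omega,x)\pm\bar w$. Their solutions enclose the solution through $u(T,\omega,y)$, which gives the estimate.

If $\rho=\infty$ and $y$ is not Lipschitz, interpolate it linearly on the grid $n^{-1}\mathbb Z$. The interpolants are Lipschitz, lie in $\mathcal A_C$ and converge to $y$. The estimate passes to the limit, and it gives global existence.

For $x^0\in Z$, let $\delta(x^0)$ be the number just obtained. By the same result, the orbits of all points in some neighbourhood of $x^0$ in $Z$ stay within $\delta(x^0)/2$ of the orbit of $x^0$. For these orbits, $\delta(x^0)/2$ works with $2\varepsilon$ in place of $\varepsilon$. Finitely many such neighbourhoods cover $Z$, so $\delta$ can be chosen uniformly. The estimate extends to $\mathcal W$ by continuous dependence. ∎

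**Lemma 4.** *The assertions of Theorem 1 preceding (a) hold. The fibres $K_\omega$ lie in $Z$ and depend continuously on $\omega$ in the Hausdorff metric.*

*Proof.* Let $K'\subset K$ be minimal. Each $(\omega,x)\in K'$ has a backward orbit in $K'$, so $|Vx(s)|=|H(\omega\cdot s,x_s)|\le M$. Thus $K'_\omega\subset Z$, and $K'\subset\mathcal W$ by minimality.

The map $\omega\mapsto K'_\omega$ is upper semicontinuous, so it has a continuity point by Fort's theorem. Hence, for every $\delta>0$, there is a nonempty open $U\subset\Omega$ over which any two fibres are at distance less than $\delta$.

Let $\omega_n\to\omega$ and $x\in K'_\omega$. Choose $t>0$ with $\omega\cdot(-t)\in U$. For large $n$, the fibre over $\omega_n\cdot(-t)$ contains a point within $\delta$ of $x_{-t}$. Flow forward by $t$. Lemma 3 and continuous dependence show that $\limsup_n\mathsf d(x,K'_{\omega_n})$ is arbitrarily small. So the fibres are continuous everywhere.

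The orbit of $(\omega_*,x_*)$ accumulates on $K'$, and $\tau_t$ maps fibres of $K'$ onto fibres. Hence there are $t_n\to\infty$ and $p_n\in K'_{\omega_*}$ with
$$\mathsf d(u(t_n,\omega_*,x_*),u(t_n,\omega_*,p_n))\to0.$$
We may assume $p_n\to p$, and by Lemma 3 we may replace $p_n$ by $p$. All the histories $u(t,\omega_*,x_*)$ lie in a single $\mathcal A_C$. Lemma 3 therefore shows that the two solutions are asymptotic. In particular $K=K'$. ∎

Put $K_0=K_{\omega_0}$. It remains to study the cardinality of $K_0$.

## 3. A compact group acting on the limit set

Let $W\supset Z$ be the fibre of $\mathcal W$ over $\omega_0$, identified with $\{\omega_0\}\times W$. By Lemma 3, the maps $\tau_t|_W$, $t\ge0$, are equicontinuous. Their limit points in $C(W,\mathcal W)$ as $t\to\infty$ form a compact set, invariant under $\xi\mapsto\tau_t\xi$. Let $X$ be a minimal subset of it.

Each $\tau_t$ is injective, since a history contains its own past, and it maps $X$ onto $X$. We thus obtain a minimal flow $\xi\mapsto\xi\cdot t$ on $X$. All its forward and backward half-orbits are dense. Each $\xi\in X$ maps $W$ into a single fibre and preserves $\preceq$.

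Let $X_0=\{\xi\in X:\xi(W)\subset W\}$, which is nonempty because $\Omega$ is minimal. If $\xi=\lim\tau_{t_n}\in X$ and $\zeta\in X_0$, then $\xi\zeta=\lim\tau_{t_n}\zeta\in X$. So $X_0$ is a compact semigroup, and it contains an idempotent $R$. Density of the forward orbit of $R$ gives $\xi R=\xi$ for all $\xi\in X$. Put
$$E=R(W),\qquad\Gamma=RX_0.$$
Thus $R$ is a continuous order-preserving retraction of $W$ onto $E$.

For $\gamma\in\Gamma$, choose $t_n\to\infty$ with $\tau_{t_n}\gamma\to R$ and $\tau_{t_n}R\to\zeta\in X_0$. Then $(R\zeta)\gamma=R$. Hence $\Gamma$ is a compact metrizable group with identity $R$. It acts continuously on $E$. It also acts on $X$ by right composition, commuting with the flow.

For $p\in E$, the orbit $t\mapsto(R\cdot t)(p)$ extends $p$ to an entire solution bounded by $r_1$, which we still call $p$. Put $Y=X\times\{1,\dots,m\}$ and
$$v_p(t)=p'(t)-Ap(t),\qquad\phi_p(\xi,i)=H_i(\xi(p)).$$
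Then $v_{p,i}(t)=\phi_p(R\cdot t,i)$ and $\phi_{\gamma p}(\xi,i)=\phi_p(\xi\gamma,i)$. The map $p\mapsto\phi_p$ is continuous into $C(Y)$. We record three properties.

**(P1)** *For $p,q\in E$, the relations $p\preceq q$, $\phi_p\le\phi_q$ and $v_p\le v_q$ are equivalent.*

The first implies the second by (H2), and the second implies the third. The third gives $Vp\le Vq$.

**(P2)** *$K_0\subset E\cap Z$ is a single $\Gamma$-orbit, and its distinct points are incomparable. If it has $N<\infty$ points, then $K\to\Omega$ is an $N$-sheeted covering.*

By Lemma 4, each $\xi\in X$ maps $K_0$ onto a fibre of $K$. In particular $K_0=R(K_0)\subset E$ and $\Gamma K_0=K_0$.

For $p,q\in K_0$, choose $t_n\to\infty$ with $\tau_{t_n}p\to q$ and $\tau_{t_n}R\to\zeta$. Then $R\zeta\in\Gamma$ maps $p$ to $q$. If $\gamma p\preceq p$, then $\gamma^np\preceq\gamma p$ for $n\ge1$. These powers of $\gamma$ accumulate at the identity, so $\gamma p=p$.

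Each $\xi$ is injective on $E$, since its forward orbit accumulates at $R$. So all fibres of $K$ have the same cardinality. Their continuity gives the covering property.

**(P3)** *Let $C\subset K_0$ be compact with more than one point, and let $p\in C$. Then $C$ has a least upper bound $c$ in $E$. There are $b_n\in E$ with $p\preceq b_n\preceq c$ and $b_n\to c$, none of which is an upper bound of $C$.*

Put $\bar c=V^{-1}\max_{q\in C}Vq\in Z$ and $c=R\bar c$. Then $c$ bounds $C$. Any upper bound $b\in E$ satisfies $b=Rb\succeq R\bar c=c$. By (P2), $c\neq p$. Follow the path $R((1-\lambda)p+\lambda\bar c)$, $0\le\lambda\le1$, until it first reaches $c$, and take the $b_n$ at parameters increasing to that moment.

## 4. Finite coverings: proof of (a)

Take a flow-invariant probability measure on $X$ and average it over the Haar measure of $\Gamma$. The result $\nu_0$ is invariant under both actions. Let $\nu$ be its product with counting measure, a finite measure on $Y$.

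**Lemma 5.** *Under (E) there is $\kappa>0$ such that $\nu\{\phi_p>\phi_q\}\ge\kappa$ whenever $p,q\in E$ and $p\not\preceq q$.*

*Proof.* Decrease $\beta$ so that $\|e^{At}\|\le C_1e^{-\beta t}$ for $t\ge0$. Put
$$y(\xi)=\max_i(\phi_p-\phi_q)^+(\xi,i),\qquad\Lambda(\xi)=\int_{-\infty}^0e^{\beta r}y(\xi\cdot r)\,dr.$$
Since $y\not\equiv0$ and backward half-orbits are dense, $\Lambda$ is continuous and strictly positive.

Let $\bar w=V^{-1}(v_p-v_q)^+$. Then $p_t\preceq q_t+\bar w_t$, and these histories lie in a ball independent of $p,q,t$. By (H2) and (E),
$$y(R\cdot t)\le C_2\sup_{s\le0}e^{\beta s}|\bar w(t+s)|\le C_1C_2\,\Lambda(R\cdot t).$$
By density, $y\le C_1C_2\Lambda$ on $X$.

The derivative of $\log\Lambda$ along the flow is $-\beta+y/\Lambda$, and it has $\nu_0$-mean zero. Hence
$$\beta=\int\frac y\Lambda\,d\nu_0\le C_1C_2\,\nu_0\{y>0\}\le C_1C_2\,\nu\{\phi_p>\phi_q\}.\qquad∎$$

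Fix $p\in K_0$. For a closed subgroup $\Delta\subset\Gamma$, put
$$\bar\phi_\Delta=\max_{\gamma\in\Delta}\phi_{\gamma p},\qquad S_\Delta=\{\phi_p=\bar\phi_\Delta\}\subset Y.$$
The function $\bar\phi_\Delta$ is $\Delta$-invariant. Thus $\{\phi_{\gamma p}=\bar\phi_\Delta\}=S_\Delta\gamma^{-1}$ for $\gamma\in\Delta$.

**Lemma 6.** *Assume (E) and $\Delta p\ne\{p\}$. Then $\Delta$ has a partition into nonempty sets $\Delta',\Delta''$, with the identity in $\Delta'$, such that*
$$\nu(S_\Delta\gamma_2^{-1}\setminus S_\Delta\gamma_1^{-1})\ge\kappa/2\qquad(\gamma_1\in\Delta',\ \gamma_2\in\Delta'').$$

*Proof.* The number $\nu\{0<\bar\phi_\Delta-\phi_{\gamma p}\le\varepsilon\}$ does not depend on $\gamma\in\Delta$, and it tends to zero with $\varepsilon$. Fix $\varepsilon>0$ making it at most $\kappa/2$.

By (P3) there is $b\in E$, not an upper bound of $\Delta p$, with $b\succeq p$ and $\phi_b\ge\bar\phi_\Delta-\varepsilon$. Let $\Delta'=\{\gamma\in\Delta:\gamma p\preceq b\}$ and $\Delta''=\Delta\setminus\Delta'$.

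By Lemma 5, the set $\{\phi_{\gamma_2p}>\phi_b\}$ has measure at least $\kappa$. On it,
$$\phi_{\gamma_1p}\le\phi_b<\phi_{\gamma_2p}\le\bar\phi_\Delta\le\phi_{\gamma_2p}+\varepsilon.$$
After removing a set of measure at most $\kappa/2$, we have $\phi_{\gamma_1p}<\phi_{\gamma_2p}=\bar\phi_\Delta$. ∎

For every Borel set $S\subset Y$, the map $\gamma\mapsto1_{S\gamma^{-1}}$ is continuous into $L^1(\nu)$. This follows from the invariance of $\nu$ and approximation by continuous functions. So both parts of the partition in Lemma 6 are open in $\Delta$, and $\Delta$ is disconnected. Consequently the identity component $\Gamma^0$ fixes $p$.

The group $\Gamma/\Gamma^0$ is compact, metrizable and totally disconnected. By van Dantzig's theorem, $\Gamma$ has open subgroups $\Delta_1\supset\Delta_2\supset\cdots$ with intersection $\Gamma^0$. Each has finite index.

Suppose that $K_0=\Gamma p$ is infinite. Then no $\Delta_n$ fixes $p$. Write $S_n=S_{\Delta_n}$. These sets increase; let $S$ be their union. Lemma 6 gives $\gamma_n\in\Delta_n$ with
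$$\kappa/2\le\nu(S_n\gamma_n^{-1}\setminus S_n)\le\nu(S\gamma_n^{-1}\setminus S)+\nu(S\setminus S_n).\tag{5}$$
Along a subsequence, $\gamma_n\to\gamma\in\Gamma^0$. Since $\gamma p=p$, we have $S_n\gamma^{-1}=S_n$ for all $n$, and hence $S\gamma^{-1}=S$. The right side of (5) therefore tends to zero along this subsequence, a contradiction.

Thus $K_0$ is finite, and (P2) proves (a). ∎

## 5. A violation of the order takes time

Condition (E) is not used in Sections 5–7.

**Lemma 7.** *For each $\ell\in(0,\ell_0)$ there is $\varepsilon>0$ with the following property. Let $p,q\in E$ with $p\not\preceq q$, and put $f=v_p-v_q$. Let $\Sigma\subset\mathbb R$ have measure at most $\varepsilon$ in each unit interval. Then there are $i$ and $u<s$ such that*
$$\int_u^se^{a_ir}f_i(r)\,dr>0,\qquad\operatorname{meas}\{r\in[u+\ell,s]\setminus\Sigma:f_i(r)>0\}\ge\varepsilon.\tag{6}$$

*Proof.* Suppose that (6) never holds. Put
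$$\theta=\sup_{i,t}f_i(t)>0,\qquad d=\theta\ell/2,\qquad\tilde f=f-f^+1_\Sigma.$$
Define the following Skorokhod-type reflection:
$$\psi_i(s)=\sup_{u\le s}\Big\{\int_u^se^{-a_i(s-r)}\tilde f_i(r)\,dr-d\,e^{-a_i(s-u)}\Big\}.\tag{7}$$
Taking $u=s$ shows $\psi_i\ge-d$. With $I_i(s)=\int_{-\infty}^se^{a_ir}\tilde f_i(r)\,dr$, we have
$$e^{a_is}\psi_i(s)=I_i(s)+\sup_{u\le s}\big(-I_i(u)-de^{a_iu}\big).$$
The last term is nondecreasing and locally Lipschitz, with derivative $O(e^{a_is})$. So $\psi$ is bounded and Lipschitz, and $\psi'-A_d\psi\ge\tilde f$ almost everywhere.

We bound the expression in braces in (7). If the first inequality in (6) fails, the expression is nonpositive, because $\tilde f\le f$. Otherwise the second inequality fails. With $h=\min(\ell,s-u)$, the expression is then at most
$$\varepsilon\theta+e^{-a_i(s-u-h)}\Big(\theta\int_0^he^{-a_ir}dr-de^{-a_ih}\Big)\le\varepsilon\theta+d.$$
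Here we used $\int_0^he^{-a_ir}dr\le\frac h2(1+e^{-a_ih})$, which follows from convexity. Hence $\|\psi\|_\infty\le\theta(\ell/2+\varepsilon)$.

Put
$$\bar w=V^{-1}(\psi'-A_d\psi+f^+1_\Sigma)=\psi+V^{-1}((A-A_d)\psi)+V^{-1}(f^+1_\Sigma).$$
The matrices $e^{At}$ and $A-A_d$ are nonnegative, and
$$I+\int_0^\infty e^{At}(A-A_d)\,dt=A^{-1}A_d.$$
Therefore, with $C_A$ depending only on $A$,
$$\|\bar w\|_\infty\le\theta\big(\|A^{-1}A_d\|\,\ell/2+C_A\varepsilon\big).$$

Since $V\bar w\ge f$, we have $p_t\preceq q_t+\bar w_t$ for all $t$. If $\|\bar w\|_\infty\le2r_1$, then (H2) and the Lipschitz bound give $\theta\le L\|\bar w\|_\infty$. If $\|\bar w\|_\infty>2r_1$, the same inequality follows from $\theta\le L\|p-q\|_\infty\le2Lr_1$.

Dividing by $\theta$ gives $1\le\ell/\ell_0+LC_A\varepsilon$, which is false for small $\varepsilon$. ∎

## 6. Intermittent separation: proof of (c)

Suppose that $K_0$ has more than one point, and fix $p\in K_0$. Take $c$ and $b_n$ from (P3) with $C=K_0$. As the least upper bound of a $\Gamma$-invariant set, $c$ is fixed by $\Gamma$. Choose $q_n\in K_0$ with $q_n\not\preceq b_n$, and let $\ell_n\uparrow\ell_0$.

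Apply Lemma 7 with $\ell=\ell_n$ and $\Sigma=\emptyset$. The resulting interval has length greater than $\ell_n$. Subdividing it, we find $u_n$ and $h_n\in[\ell_n,2\ell_n]$ with
$$\int_0^{h_n}e^{a_ir}(\phi_{q_n}-\phi_{b_n})(R\cdot(u_n+r),i)\,dr>0.\tag{8}$$
Pass to a subsequence on which $i$ is fixed, $q_n\to q\in K_0$, $R\cdot u_n\to\xi$ and $h_n\to h\ge\ell_0$. Since $\phi_q\le\phi_c$, the limit of (8) gives
$$\phi_q(\xi\cdot r,i)=\phi_c(\xi\cdot r,i)\qquad(0\le r\le\ell_0).\tag{9}$$

By (8), somewhere in component $i$ we have $\phi_p\le\phi_{b_n}<\phi_{q_n}\le\phi_c$. Since $q\in\Gamma p$ and $\Gamma$ fixes $c$, it follows that
$$\phi_q(\cdot,i)\not\equiv\phi_c(\cdot,i).\tag{10}$$

Let $x$ and $y$ be the entire solutions through $\xi(q)$ and $\xi(c)$, and put $w=y-x$. Then $w\ge0$, $Vw\ge0$, and
$$w_j'+a_jw_j=(Vw)_j+((A-A_d)w)_j\ge0.\tag{11}$$
If $w_j(s)=0$, then (11) forces $w_j=0$ on $(-\infty,s]$. Now $w(t)$ is a continuous function of $\xi\cdot t$, and backward half-orbits are dense, so $w_j\equiv0$. Thus every component of $w$ is identically zero or everywhere positive.

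If $w_i\equiv0$, then (11) gives $(Vw)_i\equiv0$, contrary to (10). So $w_i>0$, and (9) contradicts (S$_{\ell_0}$). Hence $K_0$ is a point, and (P2) proves (c). ∎

## 7. Autonomous equations and short periods: proof of (b)

Let $T\in(0,\ell_0)$ be a period of the base. Then $\tau_T$ maps $W$ into itself and commutes with $R$. So $g=\tau_TR\in\Gamma$, and $v_{gq}(t)=v_q(t+T)$ for $q\in E$. The closure $\Delta$ of $\{g^n:n\ge0\}$ is a compact abelian group.

It suffices to show that $gp=p$ for $p\in K_0$. If $\Omega$ is not a point, we apply this to its least period. If $\Omega$ is a point, we apply it to all $T<\ell_0$ and find that $p$ is constant. Suppose, then, that $gp\ne p$.

**Step 1: two monotone paths.** For $\mu\in[0,1]$ put
$$Q_\mu=RV^{-1}\min(Vp+2M\mu\mathbf 1,\ M\mathbf 1),\qquad P_\mu=RV^{-1}\min\Big(Vp,\ \min_{\gamma\in\Delta}V(\gamma Q_\mu)\Big).$$
Both arguments of $R$ lie in $Z$; for the second, use $\gamma Q_\mu\succeq\gamma p\in Z$. Both paths are continuous and nondecreasing. As in (P3), $P_\mu$ is the greatest element of $E$ below $p$ and all the $\gamma Q_\mu$. Also
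$$q\in K_0,\quad\|v_q-v_p\|_\infty\le2M\mu\quad\Longrightarrow\quad q\preceq Q_\mu.\tag{12}$$
Hence $Q_1$ bounds $K_0$, and $P_1=p$. On the other hand $Q_0=p$, so $P_0\preceq gp$. By (P2), $P_0\neq p$.

For $U$ in a countable base of nonempty open subsets of $\Delta$, define
$$\alpha_i^U(\mu,t)=\sup_{\gamma\in U}v_{\gamma P_\mu,i}(t),\qquad\alpha_i(\mu,t)=\max_{\gamma\in\Delta}v_{\gamma P_\mu,i}(t),\qquad\lambda_i(\mu,t)=\min_{\gamma\in\Delta}v_{\gamma Q_\mu,i}(t).$$
These functions are continuous and nondecreasing in $\mu$. The last two are $T$-periodic in $t$ and satisfy $\alpha_i\le\lambda_i$.

**Step 2: a generic parameter.** Call $(\mu,t)$ *exceptional* if, for some $i$ and $U$, the number $\mu$ belongs to the closed set
$$\{\mu':\alpha_i^U(\mu',t)=\alpha_i(\mu',t)\}$$
and is isolated from the right in it. The exceptional pairs form a Borel set. For each $t$, only countably many $\mu$ are exceptional.

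Choose $y\in Y$ with $\phi_{P_0}(y)<\phi_{P_1}(y)$. The Stieltjes measure of $\mu\mapsto\phi_{P_\mu}(y)$ is nonzero and has no atoms. Almost every point for this measure is a point of strict increase to the right. By Fubini's theorem we can fix $\mu\in(0,1)$ such that:

- $P_{\mu'}\neq P_\mu$ for all $\mu'>\mu$;
- $(\mu,t)$ is nonexceptional for Lebesgue-almost every $t$.

Define
$$\mathcal H=\bigcap_{\mu'>\mu}\overline{\{\gamma\in\Delta:\gamma P_{\mu'}\not\preceq Q_\mu\}}.$$
These compact sets are nested. They are nonempty by the maximality of $P_\mu$, so $\mathcal H\ne\emptyset$. By (12), all $\gamma$ near the identity satisfy $\gamma P_{\mu'}\preceq\gamma p\preceq Q_\mu$. Thus $\mathcal H\ne\Delta$.

We shall show that $g\mathcal H\subset\mathcal H$. This is a contradiction, because $\mathcal H$ is closed and the nonnegative powers of $g$ are dense in $\Delta$.

**Step 3: contact over a full period.** Let $\gamma\in\mathcal H$. Choose $\mu_n\downarrow\mu$ and $\gamma_n\to\gamma$ with $\gamma_nP_{\mu_n}\not\preceq Q_\mu$. Put
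$$f_n=v_{\gamma_nP_{\mu_n}}-v_{Q_\mu},\qquad N_{i,n}=\{t:\alpha_i(\mu_n,t)>\lambda_i(\mu,t)\},\qquad N_i=\bigcap_nN_{i,n}.$$
The sets $N_{i,n}$ are $T$-periodic, decrease in $n$, and contain $\{f_{n,i}>0\}$. For large $n$ we may therefore apply Lemma 7 with $\ell=T$ and $\Sigma=\bigcup_j(N_{j,n}\setminus N_j)$. Along a subsequence, this gives a fixed $i$ and intervals $[u_n,s_n]$ with
$$\int_{u_n}^{s_n}e^{a_ir}f_{n,i}(r)\,dr>0,\qquad\operatorname{meas}(N_i\cap[u_n+T,s_n])\ge\varepsilon.\tag{13}$$
In particular $N_i$ has positive measure per period. Decrease $\varepsilon$ so that it is at most this measure.

If $s_n-u_n>4T$, subdivide the interval into pieces of length between $2T$ and $4T$, and keep one with positive integral. Then (13) still holds. So we may assume $s_n-u_n\le4T$.

Choose integers $k_n$ with $u_n-k_nT\in[0,T)$. Along a subsequence, $g^{k_n}\to h\in\Delta$ and $[u_n,s_n]-k_nT\to[u,s]$. The functions $f_n(\cdot+k_nT)$ converge uniformly to $v_{h\gamma P_\mu}-v_{hQ_\mu}$, which is nonpositive. So (13) yields
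$$v_{h\gamma P_\mu,i}=\alpha_i(\mu,\cdot)=\lambda_i(\mu,\cdot)=v_{hQ_\mu,i}\quad\text{on }[u,s],\tag{14}$$
and $\operatorname{meas}(N_i\cap[u+T,s])\ge\varepsilon$. Hence we can choose $t\in N_i$ such that $t,t+T\in[u,s]$ and $(\mu,t)$ is nonexceptional.

**Step 4: sliding by one period.** By (14) and periodicity,
$$v_{gh\gamma P_\mu,i}(t)=v_{h\gamma P_\mu,i}(t+T)=\alpha_i(\mu,t).$$
Let $U$ be a basic neighbourhood of $gh\gamma$, and let $\mu'>\mu$. Then $\alpha_i^U(\mu,t)=\alpha_i(\mu,t)$. Since $(\mu,t)$ is nonexceptional, there is $\mu''\in(\mu,\mu')$ with
$$\alpha_i^U(\mu'',t)=\alpha_i(\mu'',t)>\lambda_i(\mu,t)=v_{hQ_\mu,i}(t).$$
The strict inequality holds because $t\in N_i$.

So some $\zeta\in U$ satisfies $\zeta P_{\mu''}\not\preceq hQ_\mu$, and therefore $h^{-1}\zeta P_{\mu'}\not\preceq Q_\mu$. Since $U$ and $\mu'$ were arbitrary and $\Delta$ is abelian, $g\gamma\in\mathcal H$. This proves (b) and completes the proof of Theorem 1. ∎

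## 8. Checking (E) for neutral equations

Equation (3) usually has infinite delay even when (1) has finite delay. Its memory still fades exponentially.

**Proposition 8.** *Suppose that, for some $\beta_0>0$, we have $|D(\omega,x)|\le C\|x\|_{\beta_0}$ and $F$ is Lipschitz for $\|\cdot\|_{\beta_0}$ on each $B_r$, uniformly in $\omega$. Then (E) holds. This covers the case where $D$ and $F$ have finite delay.*

*Proof.* Let $0<\beta<\beta_0$ and $\tilde x(s)=e^{\beta s}x(s)$. Then
$$\tilde x_s(r)-e^{\beta s}x_s(r)=(1-e^{-\beta r})\tilde x(s+r).$$
Applying (2) to $\tilde x$ gives
$$\|x\|_\beta\le k\|\widehat D_2(\omega,x)\|_\beta+kC\Big(\sup_{r\le0}e^{\beta_0r}|1-e^{-\beta r}|\Big)\|x\|_\beta.$$
The supremum tends to zero with $\beta$. For small $\beta$ we get $\|x\|_\beta\le2k\|\widehat D_2(\omega,x)\|_\beta$. Since $\|\cdot\|_{\beta_0}\le\|\cdot\|_\beta$, the formula for $H$ in (3) gives (E). ∎

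## 9. Proof of Theorem 2

Let $\Omega=\mathbb R/\mathbb Z$, $m=1$, $\rho=\infty$, $D(\omega,x)=x(0)$ and $A=-a<0$. Let $b$ be continuous and $1$-periodic, zero at the integers and positive elsewhere, with
$$\int_0^1e^{-a(1-s)}b(s)\,ds=1.$$
Let $\Phi:\ell^\infty\to\mathbb R$ be nondecreasing. Suppose that, for all large $n$,
$$|\Phi(\sigma)-\Phi(\sigma')|\le\max_{1\le j\le n}|\sigma_j-\sigma'_j|+\eta_n,\qquad\text{where }\eta_n\ge0,\quad\sum\eta_n<\infty.\tag{15}$$
For $\omega\in[0,1)$ define
$$H(\omega,x)=b(\omega)\,\Phi\Big(\big(x(1-j-\omega)-e^{-a}x(-j-\omega)\big)_{j\ge1}\Big).$$
Condition (H2) is immediate. Condition (H1) follows from (15), with $L=(1+e^{-a})\max b$; continuity at $\omega=0$ uses $b(0)=0$.

Measure time so that the base point is $t$ modulo $1$, and put $c_n=z(n+1)-e^{-a}z(n)$. Whenever the equation holds on $[n,n+1]$,
$$c_n=\Phi(c_{n-1},c_{n-2},\dots).\tag{16}$$
Conversely, a bounded two-sided solution of (16) gives the bounded entire solution $z=V^{-1}(b(t)c_{\lfloor t\rfloor})$. Each example below has such a solution. Since $\Phi$ is $1$-Lipschitz in the supremum norm, all solutions are then bounded.

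To check stability, start at a time in $[0,1)$ with two histories that differ by at most $\delta$ on $[-n-1,0]$. Their values $c_{-n},\dots,c_0$ differ by $O(\delta+\eta_n)$. By (15) and induction, all later values differ by $O(\delta+\sum_{j\ge n}\eta_j)$, and so do the solutions. Thus (H3) holds for every $r_0$.

**Assertion 1.** Take $\Phi(\sigma)=\sigma_N$. Let $c_n=1$ when $N$ divides $n$, and $c_n=0$ otherwise. The orbit of the corresponding $N$-periodic solution is an $N$-sheeted covering.

**Assertion 2.** Take $N=2$ in this example. For distinct ordered bounded entire solutions, the difference of the two sides of (4) is $b(t)d_{\lfloor t\rfloor}$, where $(d_n)$ is nonnegative, nonzero and $2$-periodic. Hence (S$_\ell$) holds for every $\ell>1$. Choosing $a$ small and $\max b$ close to $1$ makes $\ell_0=2/L$ arbitrarily close to $1$.

For $N=1$, the same calculation shows that (S$_\ell$) holds for all $\ell>0$, while (F6) fails at $\omega=0$. So the hypothesis of Theorem 1(c) is strictly weaker than (F6).

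**Assertion 3.** Let $\alpha/2\pi$ be the golden ratio. Since this number is badly approximable, the points $\alpha,\dots,n\alpha$ are $C/n$-dense modulo $2\pi$ for some $C$. Put $\eta_n=C^2/n^2$, and use the McShane-type formula
$$\Phi_n(\sigma)=\max_\vartheta\Big[\cos\vartheta+\min_{1\le j\le n}\big(\sigma_j-\cos(\vartheta-j\alpha)\big)\Big],\qquad\Phi=\sup_n(\Phi_n-\eta_n).$$
Each $\Phi_n$ is nondecreasing and $1$-Lipschitz, depends only on the first $n$ coordinates, and satisfies $\Phi_{n+1}\le\Phi_n$. Consequently
$$0\le\Phi-\max_{j\le n}(\Phi_j-\eta_j)\le\eta_n,$$
which proves (15).

Let $\sigma_j=\cos(\vartheta_0-j\alpha)$. Taking $\vartheta=\vartheta_0$ gives $\Phi_n(\sigma)\ge\cos\vartheta_0$. For any $\vartheta$, the function $G(s)=\cos(\vartheta_0-s)-\cos(\vartheta-s)$ satisfies $|G''|\le2$. Hence
$$\min_{1\le j\le n}G(j\alpha)\le\min G+\eta_n\le G(0)+\eta_n.$$
Thus $\Phi_n(\sigma)\le\cos\vartheta_0+\eta_n$, and so $\Phi(\sigma)=\cos\vartheta_0$.

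It follows that $c_n=\cos(\vartheta+n\alpha)$ solves (16) for every $\vartheta$. In each fibre the corresponding histories form a circle, on which the period map is the irrational rotation by $\alpha$. Together they form a minimal set with circles as fibres. ∎

## References

[E] R. Ellis, *Lectures on Topological Dynamics*, Benjamin, 1969.

[JZ] J. Jiang and X.-Q. Zhao, Convergence in monotone and uniformly stable skew-product semiflows with applications, *J. Reine Angew. Math.* 589 (2005), 21–55.

[NOS] S. Novo, R. Obaya and A. M. Sanz, Stability and extensibility results for abstract skew-product semiflows, *J. Differential Equations* 235 (2007), 623–646.

[NOV1] S. Novo, R. Obaya and V. M. Villarragut, Exponential ordering for nonautonomous neutral functional differential equations, *SIAM J. Math. Anal.* 41 (2009), 1025–1053.

[NOV2] S. Novo, R. Obaya and V. M. Villarragut, Asymptotic behavior of solutions of nonautonomous neutral dynamical systems, *Nonlinear Anal.* 199 (2020), 111918; arXiv:2004.01460.

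[NV] S. Novo and V. M. Villarragut, Long-term behavior of nonautonomous neutral compartmental systems, *Electron. J. Qual. Theory Differ. Equ.* 2022, No. 7, 1–19.

[OV] R. Obaya and V. M. Villarragut, Exponential ordering for neutral functional differential equations with non-autonomous linear $D$-operator, *J. Dynam. Differential Equations* 23 (2011), 695–725.

[SS] R. J. Sacker and G. R. Sell, *Lifting Properties in Skew-Product Flows with Applications to Differential Equations*, Mem. Amer. Math. Soc., no. 190, 1977.

[SY] W. Shen and Y. Yi, *Almost Automorphic and Almost Periodic Dynamics in Skew-Product Semiflows*, Mem. Amer. Math. Soc., no. 647, 1998.

[WY] Y. Wang and J. Yao, Almost automorphy of minimal sets for $C^1$-smooth strongly monotone skew-product semiflows on Banach spaces, arXiv:2101.00568.
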